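# Plancherel–Rotach asymptotics for Laguerre-type weights from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vanlessen found the asymptotics, in the whole complex plane and to all orders, of the polynomials orthonormal with respect to $x^\alpha e^{-Q(x)}$ on $[0,\infty)$, together with those of their recurrence and leading coefficients. His proof is a steepest descent analysis of a matrix Riemann–Hilbert problem. We give a short scalar proof of the full result. We write the polynomial exactly in the expected form, with unknown amplitudes. These amplitudes are defined on four open sets covering the Riemann sphere, and they nearly agree on the overlaps. A quantitative Liouville theorem makes them nearly constant, and orthonormality shows that the constant is 1.

## 1. Introduction

### 1.1 The theorem

Let $w(x)=x^\alpha e^{-Q(x)}$ on $(0,\infty)$, where $\alpha>-1$ and $Q=\sum_{k=0}^m q_kx^k$ is real, with $m\ge1$ and $q_m>0$. The orthonormal polynomials $p_n=\gamma_nx^n+\cdots$, $\gamma_n>0$, satisfy
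$$xp_n=b_np_{n+1}+a_np_n+b_{n-1}p_{n-1}.$$
For large $n$, define $\beta=\beta_n>0$ by
$$\frac1{2\pi}\int_0^\beta Q'(x)\sqrt{\frac{x}{\beta-x}}\,dx=n. \tag{1.1}$$
Put $V(z)=Q(\beta z)/n$, and let $h=h_n$ be the polynomial part at infinity of $V'(z)\sqrt{z/(z-1)}$. On $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ put
$$\theta=\arccos(2z-1),\qquad S=\frac12\int_z^1\sqrt{\frac{1-x}{x}}\,h(x)\,dx .$$
Thus $z=\cos^2(\theta/2)$, and $\Omega$ corresponds to the strip $0<\operatorname{Re}\theta<\pi$. Let $f=-(3nS/2)^{2/3}$, continued analytically from $z<1$ to a neighbourhood of 1. Finally, put
$$\ell_n=\frac1\pi\int_0^1\sqrt{\frac{1-x}{x}}\,h(x)\log x\,dx-V(0),\qquad
\phi_n(z)=\beta^{1/2}(\beta z)^{\alpha/2}e^{-Q(\beta z)/2}p_n(\beta z).$$

By symmetry it suffices to describe $\phi_n$ for $\operatorname{Im}z\ge0$. Powers are principal, and values on the real axis are limits from above.

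**Theorem 1** (Vanlessen [V, Theorems 2.1 and 2.4]). *Let $\kappa=(\alpha+1)/2$ and $\Phi=nS+\kappa\theta-\pi/4$. There is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$ and $\operatorname{Im}z\ge0$. Each occurrence of $\varepsilon$ denotes a possibly different term of size $O(1/n)$.*

*(a) If $\operatorname{dist}(z,[0,1])\ge\delta/2$, then*
$$\phi_n=\frac{e^{i(nS+\kappa\theta)}}{\sqrt{2\pi}\,z^{1/4}(z-1)^{1/4}}\,(1+\varepsilon).$$

*(b) If $0<\operatorname{Re}z<1$, $\operatorname{Im}z\le\delta$, $|z|\ge\delta$ and $|z-1|\ge\delta$, then*
$$\phi_n=\frac{\sqrt{2/\pi}}{z^{1/4}(1-z)^{1/4}}\Big[(1+\varepsilon)\cos\Phi+\varepsilon\cos(\Phi-\theta)\Big].$$

*(c) If $|z-1|\le\delta$, then*
$$\phi_n=\frac{\sqrt2}{z^{1/4}(z-1)^{1/4}}\Big[(1+\varepsilon)\cos(\kappa\theta)f^{1/4}\operatorname{Ai}(f)-i(1+\varepsilon)\sin(\kappa\theta)f^{-1/4}\operatorname{Ai}'(f)\Big].$$

*(d) If $|z|\le\delta$, then, with $\sigma=n(\pi-S)$,*
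$$\phi_n=\frac{(-1)^n\sigma^{1/2}}{z^{1/4}(1-z)^{1/4}}\Big[(1+\varepsilon)\sin\big(\kappa\theta-\tfrac{\pi\alpha}2\big)J_\alpha(\sigma)+(1+\varepsilon)\cos\big(\kappa\theta-\tfrac{\pi\alpha}2\big)J_\alpha'(\sigma)\Big].$$

*(e) The coefficients satisfy*
$$\frac{b_{n-1}}\beta=\frac14+\frac{\alpha}{2h(1)n}+O(n^{-2}),\qquad \frac{a_n}\beta=\frac12+\frac{\alpha+1}{h(1)n}+O(n^{-2}),$$
$$\gamma_n=\beta^{-n-\kappa}e^{-n\ell_n/2}\sqrt{\frac2\pi}\,2^\alpha\left[1-\frac1n\left(\frac{4\alpha^2-1}{8h(0)}+\frac{12\alpha^2+24\alpha+11}{24h(1)}-\frac{h'(1)}{8h(1)^2}\right)+O(n^{-2})\right].$$

*The errors are uniform in $z$ and for $\delta$ in compact subsets of $(0,\delta_0)$. Every error term, and each of $\beta,\ell_n,h(0),h(1),h'(1)$, has an explicitly computable asymptotic expansion in powers of $n^{-1/m}$. If $Q=q_mx^m$, the errors expand in powers of $1/n$.*

The regions in (a)–(d) contain the regions $A_\delta,\dots,D_\delta$ of [V]. In the notation used there, $e^{i\theta}=\varphi$, $S=-\pi\int_1^z\psi_n$, $f=f_n$ and $n(\pi-S)=2(-\tilde f_n)^{1/2}$.

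### 1.2 Earlier work

The case $Q(x)=x$ is classical [Sz, §8.22]. The general proof in [V] applies the Deift–Zhou method [DZ] to the Fokas–Its–Kitaev problem [FIK]. It follows [DKMVZ] at the soft edge $z=1$ and [KMVV] at the hard edge $z=0$. To my knowledge this remains the only method by which the full theorem has been proved. Huybrechs and Opsomer [HO] compute higher terms from the same analysis.

Other methods give less or retain that machinery. Cao and Li [CL] treat monomial $Q$ on the real axis by difference equations, a method that takes expansions of the recurrence coefficients as input. Piorkowski [P] avoids local parametrices for weights on $[-1,1]$, and obtains leading terms away from the edges. Claeys–Wang [CW] and Wang–Zhang [WZ] reduce vector problems for biorthogonal polynomials to scalar ones, but keep the Deift–Zhou transformations and parametrices.

### 1.3 What is new

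The contribution is the proof. Its main device is to combine the two coefficients of the Airy or Bessel formula into **one holomorphic function** of $t=e^{i\theta}$. All the formulas (a)–(d) then follow from a single statement: four scalar functions on the $t$-sphere are close to 1. This has the following consequences.

- No boundary value problem or singular integral equation is solved. The $L^2$ small-norm theory is replaced by Lemma 5, whose proof takes a few lines.
- There is no chain of matrix transformations, no matrix parametrix, and no $n$-dependent contour.
- No potential theory is needed. The Fourier coefficients of $V$ suffice.
- One formula covers both edges, and one scalar recursion gives all orders.

Several ideas are borrowed. Placing a polynomial and its Cauchy transform on the two sheets of a Riemann surface goes back to Nuttall [N]; see also [AV, KS]. The choice of comparison functions and the use of the sign of $\operatorname{Im}S$ come from [DKMVZ, KMVV, V], and our identity (3.3) plays the role of their lens factorization. Sup-norm estimates in place of $L^2$ theory appear in [K], and $\bar\partial$-estimates in [MM]. No result of these papers is used. We do not revisit the random matrix applications in [V].

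### 1.4 Classical facts used

Besides elementary complex analysis, we use only standard facts on Bessel and Airy functions [DLMF, §§9.2, 9.6, 10.2–10.6, 10.27, 10.30, 10.40]. On the Riemann surface of the logarithm put $\mathcal K_\mu(\xi)=\sqrt{2\xi/\pi}\,e^\xi K_\mu(\xi)=\mathcal K_{-\mu}(\xi)$. For every $c>0$,
$$\mathcal K_\mu(\xi)\sim\sum_{l\ge0}\frac{c_l(\mu)}{\xi^l}\quad\big(\xi\to\infty,\ |\arg\xi|\le\tfrac{3\pi}2-c\big),\qquad c_l(\mu)=\prod_{r=1}^l\frac{4\mu^2-(2r-1)^2}{8r}. \tag{1.2}$$
With $\xi=\frac23x^{3/2}$,
$$\operatorname{Ai}(x)=\frac{e^{-\xi}\mathcal K_{1/3}(\xi)}{2\sqrt\pi\,x^{1/4}},\qquad \operatorname{Ai}'(x)=-\frac{x^{1/4}e^{-\xi}\mathcal K_{2/3}(\xi)}{2\sqrt\pi}. \tag{1.3}$$
Also $\operatorname{Ai}(-x)=\mathcal A_+(x)+\mathcal A_-(x)$, where $\mathcal A_\pm(x)=e^{\mp i\pi/3}\operatorname{Ai}(e^{\mp i\pi/3}x)$.

The Hankel functions $H^+_\mu=H^{(1)}_\mu$ and $H^-_\mu=H^{(2)}_\mu$ have sum $2J_\mu$, and
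$$\sqrt{\pi\sigma/2}\,H_\mu^\pm(\sigma)=e^{\pm i(\sigma-\mu\pi/2-\pi/4)}\mathcal K_\mu(e^{\mp i\pi/2}\sigma). \tag{1.4}$$
The Wronskian expressions $\mathcal A_+\mathcal A_-'-\mathcal A_-\mathcal A_+'$ and $\sigma(H^+_\mu H^-_{\mu+1}-H^-_\mu H^+_{\mu+1})$ are constant. For $\mu>-1$, the function $\sigma^\mu H_\mu^+(\sigma)$ is purely imaginary on $\arg\sigma=\pi/2$ and is $o(\sigma^{-2})$ as $\sigma\to0$.

Throughout, $n$ is large. The constants $c>0$, and those implied by $O(\cdot)$, are independent of $n$ and of the point considered.

## 2. The phase

Let $\lambda_k=4^{-k}\binom{2k}k$, so that $\sqrt{z/(z-1)}=\sum\lambda_kz^{-k}$. By the beta integral, (1.1) reads $\sum kq_k\lambda_k\beta^k=2n$. Equivalently,
$$V'(z)\sqrt{z/(z-1)}=h(z)+2/z+O(z^{-2})\qquad(z\to\infty). \tag{2.1}$$
With $\rho=n^{-1/m}$, the equation is $\sum kq_k\lambda_k(\rho\beta)^k\rho^{m-k}=2$. By the implicit function theorem, $\rho\beta$ is a convergent power series in $\rho$. Hence so are the coefficients of $V$ and $h$. At $\rho=0$ we have $h=(2/\lambda_m)\sum_{k<m}\lambda_{m-1-k}z^k$, whose coefficients are all positive. Thus $h\ge c$ on $[0,\infty)$.

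We write $z=(t+2+t^{-1})/4$. The two points over $z\in\Omega$ are $t=e^{\pm i\theta}$. Define real numbers $s_k$ by
$$V=s_0+\sum_{k=1}^ms_k(t^k+t^{-k}).$$

**Lemma 2.** *We have $S=\theta-\sum_{k\ge1} s_k\sin k\theta$ and $\ell_n=-s_0-4\log2$.*

*Proof.* For $\operatorname{Im}z>0$ take $t=e^{i\theta}$, so that $|t|>1$. Put $\Xi=\log t-\frac12\sum_{k\ge1} s_k(t^k-t^{-k})$. Then $d\Xi/dz=\Pi(z)/\sqrt{z(z-1)}$ for a polynomial $\Pi$. Since $2\Xi+V=2\log t+s_0+2\sum_{k\ge1} s_kt^{-k}$,
$$2\,d\Xi/dz+V'=2/z+O(z^{-2}).$$
Multiplying by $\sqrt{z/(z-1)}$ and using (2.1) gives $2\Pi/(z-1)+h=O(z^{-2})$. So the polynomial $2\Pi+(z-1)h$ vanishes. Thus $\Xi$ and $iS$ have the same derivative, and both vanish at $z=1$. This proves the first formula.

Next, $\log\cos^2(\theta/2)=-2\log2-2\sum_{k\ge1}(-1)^kk^{-1}\cos k\theta$. Therefore
$$\ell_n+V(0)=\frac2\pi\int_0^\pi\log\cos^2(\theta/2)\,\frac{dS}{d\theta}\,d\theta=-4\log2+2\sum_{k\ge1}(-1)^ks_k=-4\log 2+V(0)-s_0.\qquad\square$$

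Let $\mathcal R=\{0<\operatorname{Re}z<1,\ |\operatorname{Im}z|<\delta_0\}$, with $\delta_0<1/4$ small. In $\mathcal R$, the function $-dS/dz=\frac12\sqrt{(1-z)/z}\,h$ has argument in $[-\pi/3,\pi/3]$ and modulus at least $c|\operatorname{Im}z|^{1/2}$. Integrating vertically from the real axis gives
$$\pm\operatorname{Im}S\le-c\,|\operatorname{Im}z|^{3/2}\qquad(z\in\mathcal R,\ \pm\operatorname{Im}z\ge0). \tag{2.2}$$

We treat the two edges together, with the following notation.

| edge | $t_0$ | $\vartheta$ | $\zeta=\sin^2(\vartheta/2)$ | $\sigma$ | $d$ | $\nu$ |
|---|---|---|---|---|---|---|
| soft | $1$ | $\theta$ | $1-z$ | $nS$ | $3$ | $-1/3$ |
| hard | $-1$ | $\pi-\theta$ | $z$ | $n(\pi-S)$ | $1$ | $\alpha$ |

Near $t_0$ we use $\vartheta$ as a coordinate, through $t=t_0e^{i\vartheta}$. The half $\operatorname{Re}\vartheta>0$ corresponds to $|\arg\zeta|<\pi$. On this half, $|t|>1$ means $\arg\zeta<0$.

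By Lemma 2, $\sigma$ is an odd entire function of $\vartheta$. The integral for $S$ then gives $\sigma=n\zeta^{d/2}g(\zeta)$. Here $g$ is holomorphic for $|\zeta|<1$ and real on the real axis, and $g(0)$ equals $h(1)/3$ or $h(0)$. Fix $\delta_0$, independent of $n$, so small that for $|\zeta|\le2\delta_0$ we have $(\alpha+1)|\vartheta|\le1$ and
$$\sigma=n\zeta^{d/2}g(\zeta),\qquad |g|\ge c,\qquad|\arg g|\le\pi/8. \tag{2.3}$$
Then
$$-\frac{d\pi}2-\frac\pi8\le\arg\sigma\le-c\operatorname{dist}(z,[0,1])^{3/2}\qquad(|\zeta|<\delta_0,\ -\pi<\arg\zeta<0). \tag{2.4}$$
Indeed, (2.3) gives the lower bound, and it gives the upper bound when $\arg\zeta\le-\pi/2$. In the remaining case $z\in\mathcal R$ and $|\arg\sigma|<\pi$, so the upper bound follows from (2.2) and $\sigma=O(n)$.

## 3. The amplitudes $F$ and $G$

To obtain the recurrence coefficients at no extra cost, we allow a fixed shift $j\in\{-1,0,1\}$ in the degree. Put
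$$N=n+j,\qquad\kappa=j+\tfrac{\alpha+1}2,\qquad\Phi=nS+\kappa\theta-\tfrac\pi4 .$$
The polynomial $P(z)=\beta^{(\alpha+1)/2}p_N(\beta z)$ is orthonormal for $W(z)=z^\alpha e^{-nV(z)}$. Let
$$C(z)=\frac1{2\pi i}\int_0^\infty\frac{P(x)W(x)}{x-z}\,dx .$$
Then $C(\bar z)=-\overline{C(z)}$. By orthogonality, $P(z)C(z)$ is the same integral with $P^2$ in place of $P$.

For $\operatorname{Im}z>0$, rotate the path in both integrals to the ray $\arg x=-\pi/(4m)$, on which $z/(x-z)$ is bounded. Dominated convergence and symmetry give, uniformly in $\arg z$,
$$zC(z)\to0\quad(z\to0),\qquad -2\pi i\,zP(z)C(z)\to1\quad(z\to\infty). \tag{3.1}$$

Let $C_+$ and $C_-$ be the analytic continuations of $C$ from the upper and lower half-planes to $\mathbb C\setminus(-\infty,0]$. They satisfy $C_+-C_-=PW$. On $\Omega$ put
$$y=\sqrt{\pi\sin\theta}\;W^{1/2}P,\qquad y_\pm=\mp\sqrt{\pi\sin\theta}\;W^{-1/2}C_\mp,$$
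so that $y=y_++y_-$. For $j=0$ we have $y=\sqrt{2\pi}\,z^{1/4}(1-z)^{1/4}\phi_n$.

Define $G(t)$ for nonreal $t$, and $F(t)$ for nonreal $t$ with $|t|>1$, by
$$G(e^{\pm i\theta})=e^{\mp i\Phi}y_\pm,\qquad F(e^{\pm i\theta})=e^{\mp i\Phi}y. \tag{3.2}$$
Both functions are holomorphic and commute with complex conjugation. By definition,
$$y=e^{i\Phi}G(e^{i\theta})+e^{-i\Phi}G(e^{-i\theta}). \tag{3.3}$$

For $|\tau|<1$ let
$$D(\tau)=\Big(\frac{1+\tau}2\Big)^\alpha\exp\Big(-\frac{ns_0}2-n\sum_{k\ge1}s_k\tau^k\Big).$$
When $\tau=e^{-i\theta}$, Lemma 2 gives $\sqrt{\pi\sin\theta}\,W^{1/2}=e^{i\Phi}\sqrt{\pi(1-\tau^2)/2}\;\tau^ND(\tau)$. Hence, for all nonreal $\tau$ in the unit disc,
$$F(1/\tau)=\sqrt{\frac{\pi(1-\tau^2)}2}\;\tau^ND(\tau)P(z),\qquad G(\tau)=\sqrt{\frac{\pi(1-\tau^2)}2}\;\frac{C(z)}{i\tau^{N+1}D(\tau)}. \tag{3.4}$$
So $F$ is holomorphic on $|t|>1$, including at $\infty$, and
$$F(\infty)=\sqrt{\pi/2}\;2^{-\alpha}4^{-j}e^{n\ell_n/2}\beta^{n+\kappa}\gamma_N>0. \tag{3.5}$$
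Also, $G$ is holomorphic across $(-1,0)$ and continuous up to each side of $(0,1)$. By (3.1) it has a limit $G(0)$ at 0, and
$$F(\infty)\,G(0)=1. \tag{3.6}$$

## 4. The edge amplitude

Fix an edge, and let $\operatorname{Re}\vartheta>0$ and $|\zeta|<2\delta_0$. Put
$$\Psi=t_0\Phi=\sigma+\kappa\vartheta-\omega,$$
where $\omega=\pi/4$ at the soft edge and $\omega=N\pi+\alpha\pi/2+\pi/4$ at the hard edge. Let $Y_\pm=y_\pm$ at the soft edge and $Y_\pm=y_\mp$ at the hard edge. At both edges, (3.2) becomes
$$G(t)=e^{-i\Psi}Y_+,\qquad F(t)=e^{-i\Psi}y\ \ \text{ if }|t|>1,\qquad\text{where } t=t_0e^{i\vartheta}. \tag{4.1}$$

The comparison functions are
$$u_\pm=e^{\pm i(\sigma-\omega)}\mathcal K_\nu(e^{\mp i\pi/2}\sigma),\qquad v_\pm=\pm i\,e^{\pm i(\sigma-\omega)}\mathcal K_{\nu+1}(e^{\mp i\pi/2}\sigma),$$
with sums $u=u_++u_-$ and $v=v_++v_-$.

At the soft edge put $x=(3\sigma/2)^{2/3}=-f$. Then (1.3) gives
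$$\begin{aligned}u_\pm&=2\sqrt\pi\,x^{1/4}\mathcal A_\pm(x),& v_\pm&=2\sqrt\pi\,x^{-1/4}\mathcal A_\pm'(x),\\ u&=2\sqrt\pi\,x^{1/4}\operatorname{Ai}(f),& v&=-2\sqrt\pi\,x^{-1/4}\operatorname{Ai}'(f).\end{aligned} \tag{4.2}$$
At the hard edge, (1.4) gives
$$\begin{aligned}u_\pm&=(-1)^N\sqrt{\pi\sigma/2}\,H^\pm_\alpha(\sigma),& v_\pm&=-(-1)^N\sqrt{\pi\sigma/2}\,H^\pm_{\alpha+1}(\sigma),\\ u&=(-1)^N\sqrt{2\pi\sigma}\,J_\alpha(\sigma),& v&=-(-1)^N\sqrt{2\pi\sigma}\,J_{\alpha+1}(\sigma).\end{aligned} \tag{4.3}$$
In both cases $u_+v_--u_-v_+$ is a constant. Letting $\sigma\to+\infty$ shows that it equals $-2i$. We may therefore *define* $A$ and $B$ by the two equations $Y_\pm=Au_\pm+Bv_\pm$. Then
$$y=Au+Bv,\qquad 2iA=yv_+-Y_+v,\qquad 2iB=Y_+u-yu_+. \tag{4.4}$$

**Lemma 3.** *The functions $A$ and $\zeta^{-1/2}B$ extend holomorphically to $|\zeta|<2\delta_0$, and are real for real $\zeta$.*

*Proof.* For $\zeta>0$ the two defining equations are complex conjugates of each other, so $A$ and $B$ are real there.

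At the soft edge, $C_\pm$, $W^{\pm1/2}$ and $x$ are holomorphic in the whole disc, and $x/\zeta\ne0$. So $y,Y_+,u,u_+$ are $\zeta^{1/4}$ times holomorphic functions, while $v,v_+$ are $\zeta^{-1/4}$ times holomorphic functions. The claim follows from (4.4).

At the hard edge take $\operatorname{Im}z>0$. Let $*$ stand for any function that is holomorphic in the whole disc and real on its real diameter. By (2.3) and (4.3),
$$y=z^{\frac14+\frac\alpha2}*,\qquad u=z^{\frac14+\frac\alpha2}*,\qquad v=z^{\frac34+\frac\alpha2}*,$$
$$Y_+=z^{\frac14-\frac\alpha2}*C,\qquad u_+=z^{\frac14-\frac\alpha2}*\sigma^\alpha H_\alpha^+(\sigma),\qquad v_+=z^{-\frac14-\frac\alpha2}*\sigma^{\alpha+1}H^+_{\alpha+1}(\sigma).$$
By (4.4), each of $A$ and $z^{-1/2}B$ therefore has the form
$$*\,iC(z)+*\,i\sigma^\mu H_\mu^+(\sigma),\qquad\mu\in\{\alpha,\alpha+1\}.$$
By §1.4, (3.1) and the symmetry of $C$, this expression is real on the negative axis and is $o(1/z)$ at 0. Schwarz reflection extends it to the punctured disc, and the singularity at 0 is removable. $\square$

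Thus $A$ is even and $B$ is odd in $\vartheta$, and both are holomorphic. We combine them into the **edge amplitude**
$$L(t)=e^{-i\kappa\vartheta}(A+iB),\qquad\text{so that}\qquad A\pm iB=e^{\pm i\kappa\vartheta}L(t^{\pm1}). \tag{4.5}$$
It is holomorphic in the full neighbourhood $\{t:|\zeta|<2\delta_0\}$ of $t_0$, and it commutes with conjugation. There is one such function at each edge.

## 5. The amplitudes nearly agree

Fix $0<\eta<\delta_0/2$. From now on constants may depend on $\eta$. The following open sets cover the $t$-sphere and do not depend on $n$:
$$\begin{aligned}
U_\infty&=\{|t|>1,\ \operatorname{dist}(z,[0,1])>\eta\},\\
U_0&=\{|t|<1\text{ or }z\in\mathcal R\}\cap\{|z|>2\eta,\ |z-1|>2\eta\},\\
U_1&=\{|z-1|<\delta_0\},\qquad U_{-1}=\{|z|<\delta_0\}.
\end{aligned}$$
They carry $F$, $G$ and the two functions $L$, respectively. The sets $U_1$ and $U_{-1}$ are disjoint. Let $M$ be the largest of the four sup norms. It is finite for each $n$, and we assume no other bound on it.

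At each edge define
$$(T_lL)(t)=\Big(\frac{in}\sigma\Big)^l\left[\frac{c_l(\nu)+c_l(\nu+1)}2\,L(t)+\frac{c_l(\nu)-c_l(\nu+1)}2\,e^{-2i\kappa\vartheta}L(1/t)\right]. \tag{5.1}$$
Note that $T_0L=L$, and that $T_l$ depends on $n$ only through $V$.

**Lemma 4.**

*(i) On $U_\infty\cap U_0$ we have $F-G=O(Me^{-cn})$.*

*(ii) For every $K\ge1$, both $F$ on $U_\infty\cap U_{t_0}$ and $G$ on $U_0\cap U_{t_0}$ equal*
$$\sum_{l<K}n^{-l}\,T_lL+O(Mn^{-K}).$$

*(iii) There is a holomorphic function $\widetilde G$ on $U_0$ with $\widetilde G-G=O(Me^{-cn})$.*

*Proof.* (i) By conjugation we may take $t=e^{i\theta}$, with $z\in\mathcal R$ and $\operatorname{Im}z>\eta$. Then $1/t\in U_0$, and (3.3) gives $F(t)-G(t)=e^{-2i\Phi}G(1/t)$. Apply (2.2).

(ii) The functions $T_lL$ commute with conjugation, which acts by $\vartheta\mapsto-\bar\vartheta$. So we may assume $\operatorname{Re}\vartheta>0$; points with $\operatorname{Re}\vartheta=0$ follow by taking limits. On both overlaps $|\sigma|\ge cn$ and $A,B=O(M)$. By (4.1),
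$$G(t)=e^{-i\kappa\vartheta}\big[A\,\mathcal K_\nu(\xi)+iB\,\mathcal K_{\nu+1}(\xi)\big],\qquad\xi=e^{-i\pi/2}\sigma. \tag{5.2}$$
Inserting (1.2) and (4.5) into the right side gives exactly the asserted expansion. It remains to check the sectors.

- *$G$ at either edge.* On $U_0$ we have $-\pi/2<\arg\zeta<\pi$. Hence $|\arg\xi|\le11\pi/8$ by (2.3).
- *$F$ at the soft edge.* Apply (1.3) to $u$ and $v$, with $f=e^{i\pi}x$. This shows that $F=e^{-i\Psi}(Au+Bv)$ equals the right side of (5.2) with $\xi=e^{3\pi i/2}\sigma$. By (2.4), $-\pi/8\le\arg\xi\le3\pi/2-c$. The terms of (1.2) are unchanged.
- *$F$ at the hard edge.* By (2.4), $-5\pi/8\le\arg\sigma\le-c$. So (1.2) applies to both $Y_+$ and $Y_-$. Thus $G$ has the asserted expansion here too, and $F-G=e^{-i\Psi}Y_-=O(Me^{2\operatorname{Im}\sigma})=O(Me^{-cn})$.

(iii) By (3.4) and $C_+-C_-=PW$, the jump of $G$ across $(0,1)$ is
$$\Delta(\tau)=G(\tau+i0)-G(\tau-i0)=i\tau^{-2\kappa}e^{2inS}F(1/\tau),\qquad iS=-\frac12\int_1^z\sqrt{\frac{x-1}x}\,h(x)\,dx.$$
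Let $r\in(0,1)$ be the point over $z=1+3\eta/2$. Then $U_0\cap(0,1)\subset(0,r)$, and $U_0$ stays away from $r$ and from $-1$.

On $(0,r]$ we have $iS\le-c/\tau$, because $h\ge c$. We also have $dS/d\tau=O(\tau^{-m-1})$. By Cauchy's estimate, $F(1/\tau)$ and its derivative are $O(M)$ there. So $\Delta$, extended by zero to $[-1,0]$, has sup norm and Lipschitz constant $O(Me^{-cn})$ on $[-1,r]$. It follows that
$$I(t)=\frac1{2\pi i}\int_{-1}^r\frac{\Delta(\tau)}{\tau-t}\,d\tau=O(Me^{-cn})\qquad\text{on }U_0.$$
To see this, subtract from $\Delta$ its value at the point of $[-1,r]$ nearest to $t$, and integrate that constant explicitly.

By the Plemelj formula, $\widetilde G=G-I$ has no jump in $U_0$. It is bounded near 0, so it is holomorphic there as well. $\square$

## 6. Liouville's theorem

**Lemma 5.** *Let finitely many open sets $\mathcal U_i$ cover the Riemann sphere, with $\infty\in\mathcal U_1$. Let $\psi_i$ be holomorphic on $\mathcal U_i$, and suppose that $|\psi_i-\psi_k|\le E$ on all overlaps. Then $|\psi_k-\psi_1(\infty)|\le\Lambda E$ on $\mathcal U_k$ for every $k$, where $\Lambda$ depends only on the cover.*

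*Proof.* Take a smooth partition of unity $\chi_i$ subordinate to the cover, with $\chi_1=1$ near $\infty$. Put $\psi=\sum\chi_i\psi_i$. On $\mathcal U_k$ we have $|\psi-\psi_k|\le E$ and $\bar\partial\psi=\sum_i(\psi_i-\psi_k)\bar\partial\chi_i=O(E)$. Since $\bar\partial\psi$ is supported in a fixed disc, the Cauchy–Pompeiu formula gives
$$\psi(t)-\psi_1(\infty)=\frac1\pi\iint\frac{\bar\partial\psi(s)}{t-s}\,d^2s=O(E).\qquad\square$$

We now define rational functions $R_k$ and, at each edge, holomorphic functions $L_k$. Start with $R_0=L_0=1$. For $k\ge1$, form $Z_k=\sum_{l=1}^kT_lL_{k-l}$ at each edge. Let $R_k$ be the rational function with no poles other than $t=\pm1$ such that
$$L_k:=R_k-Z_k\ \text{ is regular at each edge},\qquad \sum_{l=0}^kR_l(\infty)R_{k-l}(0)=0. \tag{6.1}$$
The first condition fixes the principal parts of $R_k$, and the second fixes its additive constant.

By §2, these functions depend analytically on $\rho=n^{-1/m}$ near $\rho=0$. They are bounded uniformly for small complex $\rho$, with $R_k$ taken on $U_\infty\cup U_0$ and $L_k$ on $U_{t_0}$. If $Q=q_mx^m$, they do not depend on $n$.

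**Theorem 6.** *For every $K\ge1$, uniformly on the respective sets,*
$$F,\ G=\sum_{k<K}R_kn^{-k}+O(n^{-K}),\qquad L=\sum_{k<K}L_kn^{-k}+O(n^{-K}).$$

*Proof.* By Lemma 4, the functions $F$, $\widetilde G$ and the two functions $L$ differ by $O(M/n)$ on overlaps. By Lemma 5, all four amplitudes equal $F(\infty)+O(M/n)$. In particular $M\le F(\infty)+O(M/n)$, so $M\le2F(\infty)$ for large $n$. Now (3.6) gives
$$1=F(\infty)^2\,\big(1+O(1/n)\big).$$
Since $F(\infty)>0$, this proves the case $K=1$, and it shows that $M=O(1)$.

Suppose the statement holds for $K$. By Lemma 4(ii) with $K+1$ terms, on the edge overlaps both $F-L$ and $\widetilde G-L$ equal
$$\sum_{l=1}^Kn^{-l}T_lL+O(n^{-K-1})=\sum_{k=1}^K(R_k-L_k)n^{-k}+O(n^{-K-1}).$$
Subtract $\sum_{k\le K}R_kn^{-k}$ from $F$ and $\widetilde G$, and subtract $\sum_{k\le K}L_kn^{-k}$ from each $L$. The four remainders differ by $O(n^{-K-1})$ on all overlaps.

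By Lemma 5, they all equal $e_n+O(n^{-K-1})$ for one constant $e_n$. The induction hypothesis gives $e_n=O(n^{-K})$. Then (3.6) and (6.1) give $1=1+2e_n+O(n^{-K-1})$. Hence $e_n=O(n^{-K-1})$. $\square$

## 7. Proof of Theorem 1

Expanding $R_k$ and $L_k$ in $\rho$ turns Theorem 6 into explicit uniform expansions in $n^{-1/m}$. Every error term below is an explicit expression in the amplitudes and inherits such an expansion. The expansions of $\beta$, $h$ and $\ell_n$ follow from §2.

For (a)–(d) take $j=0$. To obtain uniformity for $\delta\in[\delta_1,\delta_0)$, take $\eta=\delta_1/3$. Recall that $y=\sqrt{2\pi}\,z^{1/4}(1-z)^{1/4}\phi_n$, and that $(z-1)^{1/4}=e^{i\pi/4}(1-z)^{1/4}$ in the upper half-plane.

**Part (a).** Here $t=e^{i\theta}$ lies in $U_\infty$, and $y=e^{i\Phi}F(t)$. So (a) holds with $\varepsilon=F(t)-1$.

**Part (b).** Here $t=e^{i\theta}$ and $1/t$ both lie in $U_0$, and $|t-1/t|\ge c$. Identity (3.3) says that $y=2(1+\varepsilon_1)\cos\Phi+2\varepsilon_2\cos(\Phi-\theta)$, where
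$$\varepsilon_2=\frac{G(1/t)-G(t)}{t-1/t},\qquad\varepsilon_1=G(t)-1-\frac{\varepsilon_2}t.$$
Both are $O(1/n)$.

**Parts (c) and (d).** By (4.5) and Theorem 6, $A=\cos\kappa\vartheta+O(1/n)$ and $B=\sin\kappa\vartheta+O(1/n)$, with full expansions. Every term and remainder in the expansion of $B$ is odd in $\vartheta$. By Schwarz's lemma in the coordinate $\zeta^{1/2}$, each can be divided by $\zeta^{1/2}$ without loss. Since $\kappa>0$ and $|\kappa\vartheta|\le1/2$, we obtain
$$A=(1+\varepsilon)\cos\kappa\vartheta,\qquad B=(1+\varepsilon)\sin\kappa\vartheta,\qquad B/\sigma=\varepsilon\ \text{ at the hard edge}.$$

At the soft edge, insert this and (4.2) into $y=Au+Bv$. By (2.4), $f^{1/4}=e^{i\pi/4}x^{1/4}$, and (c) follows.

At the hard edge, (4.3) and $J_{\alpha+1}(\sigma)=\frac\alpha\sigma J_\alpha(\sigma)-J_\alpha'(\sigma)$ give
$$y=(-1)^n\sqrt{2\pi\sigma}\,\big[(A-\alpha B/\sigma)J_\alpha(\sigma)+BJ'_\alpha(\sigma)\big].$$
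Since $\kappa\theta-\pi\alpha/2=\pi/2-\kappa\vartheta$, this is (d).

**Part (e).** We compute $R_1$ for general $j$. At the hard edge $\sigma/n=h(0)\vartheta/2+O(\vartheta^3)$, so
$$Z_1=\frac{4\alpha^2-1}{4h(0)}\,\frac i\vartheta+O(1).$$
At the soft edge $dS/d\theta=\frac12(1-z)h(z)$, which gives
$$S=\frac{h(1)}{24}\theta^3\Big[1-\frac1{20}\Big(1+\frac{3h'(1)}{h(1)}\Big)\theta^2+O(\theta^4)\Big].$$
Since $c_1(-\frac13)=-\frac5{72}$ and $c_1(\frac23)=\frac7{72}$,
$$Z_1=\frac{i(1-6e^{-2i\kappa\theta})}{72\,S}=\frac1{3h(1)}\left[-\frac{5i}{\theta^3}-\frac{12\kappa}{\theta^2}+\Big(12\kappa^2-\frac14-\frac{3h'(1)}{4h(1)}\Big)\frac i\theta\right]+O(1).$$

Put $X=(t+1)/(t-1)$, so that $X(\infty)=1$ and $X(0)=-1$. At the soft edge $X=-i\cot(\theta/2)$, and at the hard edge $1/X=-i\cot(\vartheta/2)$. Modulo regular functions at the respective edges,
$$\frac i\theta\equiv-\frac X2,\qquad\frac1{\theta^2}\equiv-\frac{X^2-1}4,\qquad\frac i{\theta^3}\equiv\frac{X^3-X}8,\qquad\frac i\vartheta\equiv-\frac1{2X}.$$
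Therefore
$$R_1=\frac{(X^2-1)(24\kappa-5X)}{24h(1)}-\Big(\frac{48\kappa^2-1}{24h(1)}-\frac{h'(1)}{8h(1)^2}\Big)X-\frac{4\alpha^2-1}{8h(0)X}, \tag{7.1}$$
because the right side has the required principal parts, and its values at $X=\pm1$ sum to zero.

For $j=0$ we have $48\kappa^2-1=12\alpha^2+24\alpha+11$. The formula for $\gamma_n$ now follows from (3.5) and $F(\infty)=1+R_1(\infty)/n+O(n^{-2})$.

Finally, write $F^{[j]}$ to show the dependence on $j$, and let $j\in\{-1,0\}$. By (3.4) and the three-term recurrence,
$$\frac{F^{[j+1]}(1/\tau)}{F^{[j]}(1/\tau)}=\frac{\tau\,p_{N+1}(\beta z)}{p_N(\beta z)}=\frac\beta{4b_N}\Big[1+\Big(2-\frac{4a_N}\beta\Big)\tau+O(\tau^2)\Big].$$
By Theorem 6 and (7.1), uniformly in a fixed disc about $\tau=0$, the same ratio equals
$$1+\frac{X^2-1-(4\kappa+2)X}{h(1)\,n}+O(n^{-2}),\qquad X=\frac{1+\tau}{1-\tau}.$$
Compare the first two Taylor coefficients, using Cauchy's estimate for the error. This gives
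$$\frac{b_N}\beta=\frac14+\frac{2\kappa+1}{2h(1)n}+O(n^{-2}),\qquad\frac{a_N}\beta=\frac12+\frac{2\kappa}{h(1)n}+O(n^{-2}).$$
Taking $j=-1$ in the first formula and $j=0$ in the second completes the proof. $\blacksquare$
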